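# The boundary Harnack principle for doubly nonlinear fast diffusion in Lipschitz cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a boundary Harnack principle, with Hölder continuity of quotients, for $\partial_tu^q=\Delta_pu$ in arbitrary Lipschitz cylinders, throughout the supercritical fast diffusion range. We determine the exact range of $q$ in which the principle holds in intrinsic form with a single reference value. In $C^{1,\vartheta}$ domains we deduce Hölder continuity of the gradient up to the boundary and the Hopf lemma.

## 1. Introduction

We study non-negative continuous weak solutions of

$$\partial_tu^q=\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad 0<p-1<q<\frac{N(p-1)}{(N-p)_+},\tag{1}$$

in dimension $N\ge2$. Throughout, $k=q+1-p>0$ and $\alpha=p/k$.

### Known results

Bögelein, Duzaar, Gianazza, Liao and Scheven [BDGLS] proved an intrinsic interior Harnack inequality and interior gradient estimates for (1).

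The best local boundary results I know for (1) are due to Gianazza and Jesus [GJ]. They prove a Carleson-type estimate in Lipschitz cylinders and a boundary Harnack inequality in $C^{1,1}$ cylinders. Both use suprema or infima over a time interval in place of a reference value. They list three open problems: boundary decay in less regular domains, gradient regularity up to the boundary, and the Hopf lemma.

For $q=1$, boundary Harnack inequalities in $C^{1,1}$ cylinders were obtained by Avelin, Gianazza and Salsa [AGS] and by Kuusi, Mingione and Nyström [KMN]. The Lipschitz case is left to future work in [AGS]. For global Dirichlet solutions in smooth domains, two-sided bounds go back to [DKV, SV]. Boundary gradient regularity in smooth domains is known for $q=1$ [Li2] and, for the Dirichlet problem, for $p=2$ [JX].

### Notation

Our results are local, so we work above a graph. Let $\varphi:\mathbb R^{N-1}\to\mathbb R$ be $L$-Lipschitz, with $L\geq 0$ and $\varphi(0)=0$. Put

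$$d(x)=x_N-\varphi(x'),\qquad \Omega=\{d>0\}.$$

For $\xi\in\partial\Omega$ let

$$D_r(\xi)=\{|x'-\xi'|<r,\ 0<d(x)<r\},\qquad A_r(\xi)=\xi+re_N .$$

We omit $\xi$ when $\xi=0$. We write $u\in\mathcal S(D_r(\xi)\times I)$ if $u$ is a non-negative continuous local weak solution there that vanishes continuously on $\{|x'-\xi'|<r,\ d=0\}\times I$.

Unless stated otherwise, constants depend only on $N,p,q,L$. The notation $f\approx g$ means $cg\le f\le Cg$.

We fix the positive $p$-harmonic function $h$ in $\Omega$, vanishing on $\partial\Omega$, that is constructed in Lemma 2.3. We put $h_r=h/h(A_r)$.

### New results

**Theorem 1 (Lipschitz cylinders).** Let $M>0$ and $I_r=(-M^kr^p,M^kr^p)$. Suppose $u\in\mathcal S(D_{4r}\times I_{4r})$ and $u\le M$. There are $C,\gamma>0$ such that, for $(x,t),(\tilde x,\tilde t)\in D_r\times I_r$,

$$C^{-1}u(A_r,t)\le\frac{u(x,t)}{h_r(x)}\le C\sup_{s\in I_{4r}}u(A_r,s),\tag{2}$$

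$$\left|\frac{u(x,t)}{h_r(x)}-\frac{u(\tilde x,\tilde t)}{h_r(\tilde x)}\right|\le CM\left(\frac{|x-\tilde x|}{r}+\frac{|t-\tilde t|}{M^kr^p}\right)^{\gamma}.\tag{3}$$

Next we remove both $M$ and the supremum. Let $\Gamma_L=\{x_N>L|x'|\}$. By [PV] there is a unique $\beta=\beta_L>0$ for which $\Gamma_L$ carries a positive $p$-harmonic function

$$H(x)=|x|^{-\beta}\omega(x/|x|)$$

vanishing on $\partial\Gamma_L\setminus\{0\}$. Moreover $\beta>(N-p)/(p-1)$. Define

$$q_L=p-1+\frac p{\beta_L}.$$

Thus $q<q_L$ means $\alpha>\beta$, and $q_L$ lies strictly inside the range (1). For example, $q_0=\frac{N+1}{N-1}$ if $p=2$, and $q_0=2N-1$ if $p=N$. This exponent is known from Lane–Emden equations in cones [BJV]. For $p=2$ and $L=0$ it is the Brezis–Turner exponent.

**Theorem 2 (pointwise form).** Let $q<q_L$. There is $K>1$ with the following property. If $u\in\mathcal S(D_{4r}\times I)$, $a=u(A_r,0)>0$, and $(-Ka^kr^p,Ka^kr^p)\subset I$, then

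$$K^{-1}a\,h_r(x)\le u(x,t)\le Ka\,h_r(x)\qquad\text{for }x\in D_r,\ |t|\le a^kr^p/K .$$

If $q<q_0$, this also holds at small scales in every $C^1$ domain.

**Theorem 3 (sharpness, including the endpoint).** Let $q\ge q_L$ satisfy (1), and let $\Omega=\Gamma_L$. For every $K>1$ there is a bounded $u\in\mathcal S(D_4\times(-K,K))$ with

$$u(A_1,0)=1\qquad\text{and}\qquad\sup_{D_{1/K}}u(\cdot,0)>K .$$

So for $q\geq q_0$ the intrinsic interior Harnack inequality holds, while its boundary analogue fails even in a half-space.

**Corollary 4 (quotients).** Let $u,v$ be positive and as in Theorem 1. In $D_r\times I_r$,

$$C^{-1}\frac{u(A_r,t)}{\sup_{I_{4r}}v(A_r,\cdot)}\le\frac{u(x,t)}{v(x,t)}\le C\,\frac{\sup_{I_{4r}}u(A_r,\cdot)}{v(A_r,t)},$$

and $u/v$ is Hölder continuous up to $\partial\Omega$. If $q<q_L$, then moreover

$$\frac{u(x,t)}{v(x,t)}\approx\frac{u(A_r,t)}{v(A_r,t)},$$

and $|\log\frac uv(x,t)-\log\frac uv(\tilde x,t)|\le C(|x-\tilde x|/r)^\gamma$ for $x,\tilde x\in D_{r/C}$.

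**Corollary 5 (gradient regularity and Hopf lemma).** Let $\varphi\in C^{1,\vartheta}$ with $\vartheta>0$, and let $u$ be as in Theorem 1, scaled so that $r=M=1$. Then $\nabla u$ is Hölder continuous on $\overline{D_{1/2}}\times(-1,1)$. At the points of $\partial\Omega$ in this set, $\partial_Nu(\xi,t)\ge c\,u(A_1,t)$. Here the constants also depend on $\varphi$.

Corollary 4 extends [GJ, Theorem 6.1] from $C^{1,1}$ to Lipschitz cylinders and removes the infima from it. For $q<q_L$ it removes the suprema too. Corollary 5 answers the other two questions of [GJ].

Finite-time extinction prevents a single value from controlling $u$ on all of $I_r$; see [AGS, §3.2]. Theorem 2 avoids this by using the time scale of the value $a$ itself. For $q\ge q_L$, I do not decide whether the supremum in (2) can be replaced by $u(A_r,t)$ under the stronger lifespan hypothesis of Theorem 1.

## 2. Tools

The equation and the class of $L$-Lipschitz graphs are invariant under

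$$u\mapsto m^{-1}u(\xi+rx,\ t_0+m^kr^pt).$$

We use all statements in their rescaled forms as well.

**Comparison** [BS, Theorem 1.2]. Let $v$ and $w$ be a non-negative weak subsolution and supersolution in a bounded cylinder, of class $C_tL^{q+1}_x\cap L^p_tW^{1,p}_x$. Suppose that on the lateral boundary $v$ is bounded and $w$ is bounded away from zero. If $v\le w$ on the parabolic boundary, then $v\le w$ in the cylinder.

**Lemma 2.1.** Let $U\subset\mathbb R^{N+1}$ be bounded and open, and let $T\le\infty$. Let $v,w\in C(\overline U)$ be a non-negative subsolution and supersolution in $U$. If $v<w$ on $\partial U\cap\{t<T\}$, then $v\le w$ in $U\cap\{t<T\}$.

*Proof.* Otherwise let $t_*<T$ be the infimum of the times at which $v>w$ somewhere. For $T'\in(t_*,T)$, the set $E=\{v\ge w,\ t\le T'\}$ is a compact subset of $U$.

Cover its slice at time $t_*$ by a finite union of balls $O$ with $\overline O\times\{t_*\}\subset U$. For small $\eta$, the set $\overline O\times[t_*-\eta,t_*+\eta]$ lies in $U$, and the slices of $E$ at these times lie in $O$. Thus $w>v\geq0$ on the lateral boundary of this cylinder, and $v\le w$ on its bottom. Comparison in each component gives $v\le w$ up to time $t_*+\eta$, a contradiction. ∎

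For $0<\kappa<1$ put $G_\kappa=\{|x'|\le4-\kappa,\ \kappa\le d\le4-\kappa\}$.

**Lemma 2.2.** There is $c_\kappa\in(0,\frac12]$ with the following property. Let $m>0$, let $u\geq0$ be a solution in $D_4\times\{|t-t_0|<m^k\}$, and put $E=G_\kappa\times\{|t-t_0|\le c_\kappa m^k\}$. If $\max_Eu\ge m$, then $\min_Eu\ge c_\kappa m$.

In particular, at each time a solution is either positive throughout $D_4$ or identically zero there.

*Proof.* By [BDGLS, Theorem 1.11] there is $C_H>1$ such that the following holds. If $u(x_1,t_1)=m>0$ and $u$ is a solution in $B_{C_H\rho}(x_1)\times\{|t-t_1|<C_Hm^k\rho^p\}$, then

$$u\ge m/C_H\quad\text{in }B_\rho(x_1)\times\{|t-t_1|\le m^k\rho^p/C_H\}.$$

After doubling $C_H$, this remains true when $u(x_1,t_1)\ge m$. Indeed, if $u(z)<m$ at a point $z$ of the smaller cylinder, apply the statement at a point of the segment from $(x_1,t_1)$ to $z$ where $u=m$.

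Now scale to $m=1$, and suppose $u(x_1,t_1)\geq1$ at a point of $E$. Any two points of $G_\kappa$ are joined by a chain of at most $n(\kappa)$ balls of a small radius $\rho(\kappa)$. Hence $u(\cdot,t_1)\ge C_H^{-n}$ on $G_\kappa$. One more application gives $u\ge C_H^{-n-1}$ on $G_\kappa$ for $|t-t_1|\le C_H^{-nk-1}\rho^p$. Choose $c_\kappa$ accordingly. The last assertion follows by taking $m$ and $\kappa$ small. ∎

**Interior regularity.** If $0\le u\le1$ is a solution in $B_2\times(-2,2)$, then

$$\|u\|_{C^\gamma(B_1\times(-1,1))}+\|\nabla u\|_{C^\gamma(B_1\times(-1,1))}\le C.\tag{4}$$

The bound for $\nabla u$ is [BDGLS, Corollary 1.3]. The time regularity of $u$ follows from the gradient bound by testing (1) with a spatial mollifier.

**Lemma 2.3.** There is a smooth positive $p$-harmonic function $h$ in $\Omega$, vanishing continuously on $\partial\Omega$, with $h(A_1)=1$ and

$$\partial_Nh\approx|\nabla h|\approx h/d,\qquad|\nabla^2h|\le Ch/d^2.\tag{5}$$

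Consequently $h(A_1(\xi))\approx1$ for $|\xi'|\le4$, and for some $\lambda\ge1$,

$$(s/r)^{\lambda}\le\frac{h(A_s(\xi))}{h(A_r(\xi))}\le(s/r)^{1/\lambda}\qquad(0<s\le r).\tag{6}$$

*Proof.* We use a theorem of Lewis and Nyström [LN]: a positive $p$-harmonic function $f$ in $D_r$ that vanishes continuously on the bottom satisfies $|\nabla f|\approx f/d$ in $D_{r/C}$.

By repeated even reflection, choose a periodic $L$-Lipschitz function $\varphi_j$ equal to $\varphi$ on $[-j,j]^{N-1}$. Let $f_j$ be the periodic $p$-harmonic function in $\{0<x_N-\varphi_j<j\}$ that is zero on the bottom and constant on the top, normalized by $f_j(e_N)=1$.

Comparison with translates shows that $f_j$ is non-decreasing in every direction of $\Gamma_L$. Hence $\partial_Nf_j\ge c|\nabla f_j|$, and the first part of (5) holds for $f_j$ in $D_{j/C}$. Integrating $\nabla\log f_j$ vertically and along $\{d=1\}$ gives the stated consequences for $f_j$.

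Interior $C^{1,\gamma}$ estimates yield a subsequential limit $h$ with the same bounds. Since $|\nabla h|\approx h/d$, Schauder estimates give smoothness and the Hessian bound. ∎

Only these properties of $h$ are used below. They are preserved by rescaling and renormalization.

## 3. Barriers built from $h$

We modify $h$ in the way that $x_N$ is modified in the classical Hopf and Krylov barriers. Functions of a harmonic function are used as barriers in [MS].

Write $\Delta_pw=|\nabla w|^{p-2}\,\mathsf A(\nabla w):\nabla^2w$, where $\mathsf A(e)=\mathrm{Id}+(p-2)\,e\otimes e/|e|^2$.

**Lemma 3.1.** Let $w(x,t)=F(h(x),x,t)$ with $F$ smooth. Primes denote derivatives in the first argument, and $\nabla_x$ acts on the second. There is $c_0>0$ with the following property. Suppose that in an open set $F>0$, $F'>0$, and

$$d|\nabla_xF|\le c_0hF',\tag{7}$$

$$d|\nabla_xF|+dh|\nabla_xF'|+d^2|\nabla_x^2F|+d^pF^{q-1}(hF')^{2-p}|F_t|\le c_0h^2|F''|.\tag{8}$$

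Then $w$ is a subsolution there if $F''>0$, and a supersolution if $F''<0$.

*Proof.* We have $\nabla w=F'\nabla h+\nabla_xF$. By (5) and (7),

$$|\nabla w|\approx hF'/d,\qquad|\mathsf A(\nabla w)-\mathsf A(\nabla h)|\le C\frac{d|\nabla_xF|}{hF'} .$$

Since $\mathsf A(\nabla h):\nabla^2h=0$, it follows that

$$\mathsf A(\nabla w):\nabla^2w=F''\,\mathsf A(\nabla w)\nabla h\cdot\nabla h+E,$$

where $d^2|E|$ is at most $C$ times the sum of the first three terms of (8). Likewise, $d^2|\nabla w|^{2-p}|\partial_tw^q|$ is at most $C$ times the fourth term. Finally, $\mathsf A(\nabla w)\nabla h\cdot\nabla h\ge ch^2/d^2$. For small $c_0$ the term containing $F''$ dominates. ∎

Put $\varepsilon=1/(2\lambda)$ and $y=h^\varepsilon$. By Lemma 2.3,

$$d\le Cy^2\quad\text{in }D_4.\tag{9}$$

In particular $d\le y$ wherever $y$ is small.

**Lemma 3.2 (decay).** Let $u\in\mathcal S(D_r(\xi)\times\{|t-t_0|<M^kr^p\})$ and $u\le M$. For $0<s<r$,

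$$u(A_s(\xi),t_0)\le CM\frac{h(A_s(\xi))}{h(A_r(\xi))}\le CM(s/r)^{1/\lambda}.$$

*Proof.* Scale to $r=M=1$ and $(\xi,t_0)=(0,0)$. Let

$$g=y_0(1-4|x'|^2-4t^2),\qquad U=\{x\in\Omega,\ y<g\}.$$

For small $y_0$ we have $U\subset D_{1/2}\times(-\frac12,\frac12)$. In $U$ put $\sigma=hg^{-1/\varepsilon}\in(0,1)$ and $F=3\sigma-\sigma^{1+\varepsilon}$. Then

$$F\approx hF'\approx\sigma,\qquad h^2F''=-\varepsilon(1+\varepsilon)\,\sigma y/g .$$

By (9) and $d\le y<g$, the left side of (8) is at most

$$C\sigma\left(\frac dg+\frac{d^2}{g^2}+\frac{d^p}g\right)\le C\sigma\frac dg\le Cy_0\,\sigma\frac yg .$$

Hence (7) and (8) hold for small $y_0$, and $w=F(h,x,t)$ is a supersolution.

Compare $u(x-\eta e_N,t)$ with $w$ in $U\cap\{d>\eta\}$. On $\{d=\eta\}$ the first function is zero and $w>0$. On $\{y=g\}$ we have $w=2$. Lemma 2.1 and the limit $\eta\to0$ give $u\le w$ in $U$.

At $(se_N,0)$ this yields $u\le3y_0^{-1/\varepsilon}h$ if $y<y_0$. If $y\ge y_0$, the same bound follows from $u\le1$. ∎

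**Lemma 3.3 (an interior gap reaches the boundary).** There is $\kappa_0\in(0,1)$, and for each $\tau\in(0,\frac12]$ there is $c(\tau)>0$, with the following property. Let $u\in\mathcal S(D_4\times(-1,1))$, $a\in[0,1]$ and $\delta\in(0,1]$.

1. If $u\ge ah$ everywhere and $u\ge(a+\delta)h$ on $G_{\kappa_0}\times[-\tau,\tau]$, then $u\ge(a+c(\tau)\delta)h$ on $D_1\times[-\frac\tau2,\frac\tau2]$.
2. If $u\le h$ everywhere and $u\le(1-\delta)h$ on $G_{\kappa_0}\times[-\tau,\tau]$, then $u\le(1-c(\tau)\delta)h$ on $D_1\times[-\frac\tau2,\frac\tau2]$.

It matters below that $\kappa_0$ does not depend on $\tau$.

*Proof.* Let

$$\zeta=y+y_0\left(1-\frac{|x'|^2}4-\frac{2t^2}{\tau^2}\right),\qquad U=\{x\in\Omega,\ y<y_0,\ \zeta>0\}.$$

For small $y_0$, we have $|x'|<3$, $d<1$, $|t|\le\tau$ and $\zeta\le1$ on $\overline U$. For $n\ge2$ put

$$F=h\left(a\pm\frac\delta{4n}\zeta^n\right),\qquad P=\frac\delta4h\zeta^{n-1},\qquad X=1+\frac{ny}\zeta .$$

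We take the plus sign in case 1. In case 2 we take the minus sign and $a=1$.

*The differential inequality.* Since $h\,\partial_hy=\varepsilon y$,

$$hF'=F\pm\varepsilon Py,\qquad\pm h^2F''=Py\left(\varepsilon+\varepsilon^2+\varepsilon^2\frac{(n-1)y}\zeta\right)\ge\frac{\varepsilon^2}2PyX .$$

With constants independent of $n,\tau,y_0$, and using $d\le y$,

$$|\nabla_xF|\le CP,\qquad h|\nabla_xF'|+d|\nabla_x^2F|\le CPX,\qquad|F_t|\le CP/\tau .$$

In case 1 we have $F\le hF'\le XF$. In case 2 we have $h/2\le hF'\le F\le h$. In both cases,

$$hF'\ge\varepsilon Py,\qquad F^{q-1}(hF')^{2-p}=F^k(hF'/F)^{2-p}\le CX^{1-\varsigma},$$

where $\varsigma=\min\{1,p-1\}$.

By (9), $d\le Cy_0y$. We can therefore fix $y_0$, independently of $n$ and $\tau$, so that (7) holds and the first three terms of (8) total at most $\frac12c_0h^2|F''|$.

Since $d^p\le Cy^2$ and $X\ge ny$, the fourth term of (8), divided by $h^2|F''|$, is at most

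$$C\tau^{-1}yX^{-\varsigma}\le C\tau^{-1}n^{-\varsigma}.$$

Fix $n=n(\tau)$ large. Then $w=F(h,x,t)$ is a subsolution in $U$ in case 1, and a supersolution in case 2.

*Comparison.* Choose $\kappa_0$ so that $y<y_0$ on $\{|x'|\le3,\ d\le\kappa_0\}$. Let $\eta>0$ be small.

In case 1, $u>0$ in $D_4\times[-\tau,\tau]$ by Lemma 2.2. We claim that $w<u(x+\eta e_N,t)$ on $\partial U$.

- On $\{d=0\}$ this follows from positivity.
- On $\{\zeta=0\}$ it follows from $\partial_Nh>0$ if $a>0$, and from positivity if $a=0$.
- On $\{y=y_0\}$ it follows from the assumed gap.

In case 2 we likewise have $u(x-\eta e_N,t)<w$ on the boundary of $U\cap\{d>\eta\}$.

Lemma 2.1 and the limit $\eta\to0$ give $u\ge w$ in $U$ in case 1, and $u\le w$ in case 2. On $D_1\times[-\frac\tau2,\frac\tau2]$ we have $\zeta\ge y_0/4$, and the points with $y\ge y_0$ lie in $G_{\kappa_0}$. So $c(\tau)=(y_0/4)^n/(4n)$ works. ∎

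Combining Lemma 2.2 with case 1 for $a=0$ gives the following. If $u\in\mathcal S(D_4\times\{|t-t_0|<m^k\})$ and $u(A_1,t_0)\ge m>0$, then

$$u\ge c\,m\,h\quad\text{in }D_1\times\{|t-t_0|\le cm^k\}.\tag{10}$$

This proves the lower bounds in (2) and in Theorem 2.

## 4. Proof of Theorem 1

The next lemma is a version of the Carleson argument of [CFMS, AGS, GJ]. Its second hypothesis replaces a uniform bound on $u$.

**Lemma 4.1.** Let $u\in\mathcal S(D_3\times(-1,1))$ satisfy

$$u\le\Lambda d^{-\mu},\qquad u^kd^p\le C_0d^\nu$$

with $\mu,\nu>0$. Then $u(\cdot,0)\le C\Lambda$ in $D_2$, where $C$ also depends on $\mu,\nu,C_0$.

*Proof.* We may assume $\nu\le1$. Put $n=\mu/\nu$ and $\rho=\min\{\frac52-|x'|,\ \frac12-|t|\}$. Let $(x,t)$ maximize $\rho^nu$ on the compact set $\{\rho\ge0,\ 0\le d\le\frac52\}$. We may assume the maximum is positive.

Write $m=u(x,t)$, $\rho=\rho(x,t)$ and $x=A_s(\xi)$, so that $s=d(x)$. By maximality,

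$$u\le2^nm\quad\text{in }D_{\rho/2}(\xi)\times(t-\tfrac\rho2,t+\tfrac\rho2).$$

Let $r=s/\theta$ with $\theta=\theta(n)$ small. If both $r\le\rho/2$ and $(2^nm)^kr^p\le\rho/2$ held, Lemma 3.2 would give $m\le C2^n\theta^{1/\lambda}m\le m/2$. This is impossible, so

$$\rho\le C\max\{s,m^ks^p\}\le Cs^\nu .$$

Hence $\rho^nm\le Cs^\mu m\le C\Lambda$. The weight $\rho$ equals $\frac12$ on $D_2\times\{0\}$, and the claim follows. ∎

**Upper bound in (2).** Scale to $r=M=1$ and put $\Lambda=\sup_{I_4}u(A_1,\cdot)$. If $\Lambda=0$, then $u\equiv0$, so assume $\Lambda>0$.

For $|\xi'|<3$, $|t|<3$ and $s\le\frac14$, Lemma 2.2 at scale $s$ gives

$$u(A_{2s}(\xi),t)\ge c\,u(A_s(\xi),t).$$

The required time interval is available because $u\le1$. Iterating, and then applying Lemma 2.2 at scale 1, we get $u\le C\Lambda d^{-\mu}$ in $D_3\times(-3,3)$ for some $\mu>0$.

Also $u^kd^p\le d^p$. Lemma 4.1 therefore gives $u\le C\Lambda$ in $D_2\times(-2,2)$. Now apply Lemma 3.2 with $r=1$ and $M=\min\{1,C\Lambda\}$. ∎

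For (3) we follow Krylov's scheme of improving the oscillation of a quotient.

**Lemma 4.2.** There is $\theta\in(0,\frac14]$ with the following property. Let $u\in\mathcal S(D_4\times(-1,1))$ and $ah\le u\le h$, where $0\le a<1$. Then one of the inequalities

$$u\ge\big(a+\theta(1-a)\big)h,\qquad u\le\big(1-\theta(1-a)\big)h$$

holds throughout $D_1\times[-\theta,\theta]$.

*Proof.* Let $\kappa=\kappa_0/2$. Fix a constant $m\in(0,1)$ with $2m\le h$ on $G_\kappa$. Put $\tau=c_\kappa m^k$ and $E=G_\kappa\times[-\tau,\tau]$.

If $\max_Eu<m$, apply Lemma 3.3(2) with $\delta=\frac12$. Otherwise Lemma 2.2 gives $u\ge2a_0h$ on $E$ for a constant $a_0>0$. If $a\le a_0$, apply Lemma 3.3(1) with $\delta=a_0$.

It remains to treat $a>a_0$. Let $v$ be either of the stationary solutions $ah$ and $h$. On $E$ we have $u\approx v\approx|\nabla v|\approx1$, and $|\nabla u|\le C$ by (4). Write

$$|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v=\mathsf B\,\nabla(u-v),$$

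where $\mathsf B$ is the average of $|e|^{p-2}\mathsf A(e)$ over the segment from $\nabla v$ to $\nabla u$. Its eigenvalues are comparable to $(|\nabla u|+|\nabla v|)^{p-2}\approx1$.

For $z=u^q-v^q$ we have

$$\nabla z=qu^{q-1}\nabla(u-v)+q(u^{q-1}-v^{q-1})\nabla v .$$

Hence $\nabla(u-v)=q^{-1}u^{1-q}\nabla z+\mathbf bz$ with $|\mathbf b|\le C$. In the interior of $E$, therefore, $z$ solves the linear uniformly parabolic equation

$$z_t=\operatorname{div}\big(q^{-1}u^{1-q}\,\mathsf B\nabla z+z\,\mathsf B\mathbf b\big).$$

The non-negative functions $u^q-(ah)^q$ and $h^q-u^q$ have sum at least $c(1-a)$ on $E$. So one of them is at least $c(1-a)/2$ at $(A_1,-\frac34\tau)$. By the linear Harnack inequality [AS], that function is at least $c'(1-a)$ on $G_{\kappa_0}\times[-\frac\tau2,\frac\tau2]$.

Thus $u-ah$ or $h-u$ is at least $c''(1-a)h$ on this set, and Lemma 3.3 finishes the proof. ∎

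**Proof of (3).** Again let $r=M=1$. By Lemma 3.2, $u\le C_1h$ in $D_2\times(-2,2)$.

Fix $|\xi'|<1$ and $|t_0|<1$. Put $r_j=\theta^jr_0$, where $r_0$ is a small constant. We construct nested intervals $[a_j,b_j]\subset[0,C_1]$ of length $C_1(1-\theta)^j$ such that

$$a_jh\le u\le b_jh\quad\text{in }D_{4r_j}(\xi)\times\{|t-t_0|<T_j\},\qquad T_j=\big(b_jh(A_{r_j}(\xi))\big)^kr_j^p .$$

For $j=0$ this holds by the choice of $r_0$. The induction step is Lemma 4.2, rescaled with amplitude $b_jh(A_{r_j}(\xi))$, since $4r_{j+1}\le r_j$ and $T_{j+1}\le\theta T_j$.

By (6) and $b_j\ge C_1(1-\theta)^j$, we have $T_j\ge c^{j+1}$. Write $f=u/h$, $z=(x,t)$ and $\ell=|z-\tilde z|$. Taking $\xi$ below $x$ and $t_0=t$, we obtain

$$|f(z)-f(\tilde z)|\le C(d(x)+\ell)^\gamma\qquad(z,\tilde z\in D_1\times I_1).\tag{11}$$

On the other hand, (4) at scale $c\,d(x)$, together with (5) and (6), gives $n\ge1$ such that

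$$|f(z)-f(\tilde z)|\le Cd(x)^{-n}\ell^\gamma\qquad\text{if }\ell\le c\,d(x)^n.\tag{12}$$

For small $\ell$, use (11) when $d(x)^n\le\ell^{\gamma/2}$ and (12) otherwise. For the remaining $\ell$, use $f\le C_1$. This proves (3) with exponent $\gamma^2/(2n)$. ∎

## 5. Proof of Theorem 2

Normalize $\max\omega=1$. By homogeneity, boundary $C^{1,\gamma}$ regularity [Li1] and the elliptic Hopf lemma, $\nabla H\ne0$ on $\overline{\Gamma_L}\setminus\{0\}$. Hence $H$ is smooth on that set, and

$$|\nabla H|\approx|x|^{-\beta-1},\qquad|\nabla^2H|\le C|x|^{-\beta-2}.$$

The key step is a compactly supported self-similar subsolution. It carries a large value at any small scale to the unit scale in bounded time.

**Lemma 5.1.** Let $\alpha>\beta$. There are $\mu\in(0,\alpha)$, $B>0$ and a non-zero $W\in C_c(\Gamma_L)$, $W\ge0$, with the following properties. On $\{W>0\}$, both $W$ and $|\nabla W|^{p-2}\nabla W$ are $C^1$, and

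$$\Delta_pW+BW^{q-1}(\mu W+x\cdot\nabla W)\ge0.\tag{13}$$

*Proof.* Write $\rho=|x|$ and $Z_0=H-\rho^{-\beta-1}$. On $\{Z_0>0\}$ we have $\rho>1$ and $Z_0\le\rho^{-\beta}$. Each set $\{Z_0\ge\delta\}$ with $\delta>0$ is compact in $\Gamma_L$. Also

$$x\cdot\nabla Z_0=-\beta Z_0+\rho^{-\beta-1}.\tag{14}$$

*Step 1: low levels of $Z_0$.* We claim that there is $z_0\in(0,\frac13\max Z_0)$ such that, on $\{0<Z_0\le3z_0\}$,

$$|\nabla Z_0|\ge c\rho^{-\beta-1},\qquad Z_0|\Delta_pZ_0|\le\tfrac12\left(\tfrac\alpha\beta-1\right)(p-1)|\nabla Z_0|^p.\tag{15}$$

For large $\rho$, the bounds on $H$ and the equation $\Delta_pH=0$ give

$$|\nabla Z_0|\approx\rho^{-\beta-1},\qquad|\Delta_pZ_0|\le C\rho^{-2}|\nabla Z_0|^{p-1}.$$

Hence $Z_0|\Delta_pZ_0|\le C\rho^{-1}|\nabla Z_0|^p$, and (15) holds for $\rho\ge R_0$ with $R_0$ large.

For $1<\rho\le R_0$ and small $z_0$, (14) bounds $|\nabla Z_0|$ from below independently of $z_0$. So $\Delta_pZ_0$ is bounded there, and (15) follows after decreasing $z_0$.

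*Step 2: definition of $W$.* Fix a smooth, concave, non-decreasing function $\chi$ such that $\chi(z)=z$ for $z\le z_0$, $\chi$ is constant for $z\ge2z_0$, and $(\chi')^{p-1}\in C^1$. For instance, take $\chi'$ to be a high power of a non-increasing smooth cutoff.

For small $\eta>0$ and $\delta\in(0,z_0)$ put

$$\mu=\alpha-\eta,\qquad n=\frac{\alpha+\eta}\beta,\qquad Z=Z_0-\delta,\qquad W=\chi(Z_+)^n .$$

The regularity claims follow from (15). With $\chi$ and $\chi'$ evaluated at $Z>0$, (14) gives

$$\mu W+x\cdot\nabla W=\chi^{n-1}\big[nJ-2\eta\chi-n\beta\delta\chi'\big],\tag{16}$$

where

$$J=\beta(\chi-Z\chi')+\chi'\rho^{-\beta-1}.$$

Both terms of $J$ are non-negative.

*Step 3: the region $Z\ge z_0$.* Here $\rho\le z_0^{-1/\beta}$ and $Z\le1$, so

$$J\ge\min\{\beta,\rho^{-\beta-1}\}\,\chi\ge c .$$

Consequently $W^{q-1}(\mu W+x\cdot\nabla W)\ge c$, uniformly for all small $\eta$ and $\delta$. Also $\Delta_pW\ge-C$ uniformly. Fix $B$, independently of $\eta$ and $\delta$, so that (13) holds in this region.

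*Step 4: the region $0<Z<z_0$.* Here $W=Z^n$. By (15),

$$\Delta_pW=(nZ^{n-1})^{p-1}\left[\Delta_pZ_0+(n-1)(p-1)\frac{|\nabla Z_0|^p}Z\right]\ge cZ^{(n-1)(p-1)-1}\rho^{-(\beta+1)p}.$$

By (16), the second term of (13) is at least $-CBZ^{nq-1}(\eta Z+\delta)$. The ratio of this possible loss to $\Delta_pW$ is at most

$$CBZ^{nk+p-1}(\eta Z+\delta)\rho^{(\beta+1)p}\le CB\big(\eta\rho^{-\eta k}+\delta\rho^{\beta-\eta k}\big)\le CB\big(\eta+\delta^{\eta k/\beta}\big).$$

Here we used $Z\le\rho^{-\beta}$, $n\beta k=p+\eta k$, $1\le\rho\le\delta^{-1/\beta}$ and $\eta k\le\beta$. Choose first $\eta$ and then $\delta$ so that the ratio is at most 1. ∎

Dilating $W$, or multiplying it by a positive constant, changes only $B$. We may therefore assume that $\max W=1$ and that $\Sigma=\operatorname{supp}W$ lies in $B_{1/(1+L)}$. Since $\Sigma$ is compact in $\Gamma_L$, there is $\kappa\in(0,1)$ such that, for all $\xi\in\partial\Omega$ and $R>0$,

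$$\xi+R\Sigma\subset\{|x'-\xi'|\le R,\ \kappa R\le d\le R\}.\tag{17}$$

Put $\nu=p-\mu k>0$ and $b=4^{-\nu}/8$. Define $\Lambda$ by $q\Lambda^kb=B\nu$. By (13), the function

$$w(x,t)=\Lambda R^{-\mu}W\Big(\frac{x-\xi}R\Big),\qquad R=R(t)=\big(s^\nu+b(t-t_1)\big)^{1/\nu},\tag{18}$$

is a subsolution where it is positive.

**Upper bound in Theorem 2.** We find constants $c_*>0$ and $T_*\geq 6$ such that

$$u\in\mathcal S(D_4\times(-T_*,T_*)),\quad u(A_1,0)<c_*\quad\Longrightarrow\quad u\le Ch\ \text{ in }D_1\times[-1,1].\tag{19}$$

The upper bound then follows by rescaling with amplitude $2a/c_*$.

*Step 1: a power bound in the past.* Let $s_0\in(0,\frac14]$ be a small constant with $s_0^\nu\le4b$. Suppose that for some $|\xi'|<3$, $s\le s_0$ and $t_1\in[-4,-2]$,

$$u(A_s(\xi),t_1)\ge m_s:=2c_\kappa^{-1}\Lambda s^{-\mu}.\tag{20}$$

For small $s_0$ we have $m_s^ks^p=Cs^\nu\le1$. So Lemma 2.2 applies at scale $s$. With (17), it gives $u(\cdot,t_1)>w(\cdot,t_1)$ on $\xi+s\Sigma$.

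For $t_1\le t\le0$ we have $R(t)\le\frac14$, so the support of $w$ stays inside $D_4$. Let $T$ be the first time in $(t_1,0]$ at which $u$ vanishes identically, and put $T=0$ if there is none. Then $u>0$ for $t_1\le t<T$.

Lemma 2.1, applied in $\{w>0,\ t_1<t<0\}$, gives $u\ge w$ up to time $T$. In particular $u(\cdot,T)\not\equiv0$, so $T=0$.

Since $R(0)^\nu\ge2b$, we have $u(\cdot,0)\ge\Lambda$ at a point of a fixed set $G_{\kappa'}$. Lemma 2.2 with $m=\min\{\Lambda,1\}$ gives $u(A_1,0)\ge c_*$. This defines $c_*$, independently of $s,\xi,t_1$ and $T_*$. Thus (20) never occurs under the hypothesis of (19).

Next choose $m$ so large that $c_{s_0}m\ge c_*$ and $c_{s_0}m^k\ge4$, and take $T_*\ge m^k$. Since $u(A_1,0)<c_*$, Lemma 2.2 forces $u<m$ on $G_{s_0}\times[-4,4]$. Altogether,

$$u\le Cd^{-\mu},\qquad u^kd^p\le Cd^\nu\qquad\text{in }D_3\times(-4,-2).$$

Lemma 4.1 now gives $u(\cdot,-3)\le C$ in $D_2$.

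*Step 2: propagation forward in time.* Let $x_0\in D_{3/2}$ and $\varrho=1/(4+4L)$, so that $B_\varrho(x_0)\cap\Omega\subset D_2$. Put

$$\Psi(x)=\Big(1-\big(|x-x_0|/\varrho\big)^{p/(p-1)}\Big)^{-\alpha}.$$

The field $|\nabla\Psi|^{p-2}\nabla\Psi$ is $C^1$ in $B_\varrho(x_0)$. Since $\alpha(p-1)+p=\alpha q$, we have $\Delta_p\Psi\le C\Psi^q$.

For large $C_2$, the function $(C_2(t+4))^{1/k}\Psi$ is therefore a supersolution. It exceeds $u$ at $t=-3$, on $\partial\Omega$, and near $\partial B_\varrho(x_0)$. Lemma 2.1, applied in a slightly smaller ball intersected with $\Omega$, yields

$$u\le C\quad\text{in }D_{3/2}\times(-3,3).$$

Lemma 3.2, with a small fixed radius, now gives $u\le Ch$ near $\partial\Omega$ in $D_1\times[-1,1]$. Away from $\partial\Omega$ we have $h\geq c$. This proves (19). Together with (10), it proves the two-sided bound.

Finally, $\Sigma$ is also compact in $\Gamma_{L'}$ for some $L'>L$. The same proof therefore works for $L'$-Lipschitz graphs. Taking $L=0$ gives the assertion about $C^1$ domains. ∎

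## 6. Proof of Theorem 3

Now $\alpha\le\beta$. We show that a fixed initial bump has little influence at large scales, in the spirit of Brezis and Friedman [BF]. Write $\Gamma=\Gamma_L$, and regard $\omega$ as homogeneous of degree zero.

**A supersolution.** For small $\eta>0$ let

$$\psi=|x|^{-\beta-\eta}\big(\omega-\eta\,\omega^{3/2}\big).$$

On $\Gamma\cap\{|x|=1\}$,

$$\nabla\psi=\nabla H+O(\eta),\qquad\nabla^2\psi=\nabla^2H-\tfrac34\eta\,\omega^{-1/2}\nabla\omega\otimes\nabla\omega+O(\eta).$$

Hence

$$\mathsf A(\nabla\psi):\nabla^2\psi\le\eta\big(C-c\,\omega^{-1/2}|\nabla\omega|^2\big).$$

Since $\nabla\omega\ne0$ on $\partial\Gamma\cap\{|x|=1\}$, the right side is negative where $\omega\le\omega_0$, for a constant $\omega_0>0$. Elsewhere on the unit sphere, $\psi\ge\omega_0/2$. By homogeneity,

$$\Delta_p\psi\le C_1\eta\,|x|^{\sigma}\psi^q\quad\text{in }\Gamma,\qquad\sigma=(\beta+\eta)k-p>0 .$$

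Define $R$ by $C_1\eta R^\sigma=q$. Then $R\to\infty$ as $\eta\to0$. For every $\delta>0$, the function $w=e^t(\psi+\delta)$ is a supersolution in $(\Gamma\cap B_R)\times(0,1)$, because

$$\partial_tw^q=qe^{qt}(\psi+\delta)^q\ge qe^{(p-1)t}\psi^q\ge\Delta_pw .$$

**The solution.** Fix a non-zero $u_0\in C_c^\infty(\Gamma\cap B_2)$ with $0\le u_0\le H/4$. Then $u_0\le\psi$ for all small $\eta$.

By standard existence theory (see [BDMS, BDGLS]), there is a non-negative weak solution $u$ in $(\Gamma\cap B_R)\times(0,1)$ with initial value $u_0$ and zero lateral values. It satisfies

$$\iint|\nabla u|^p\le\int u_0^{q+1}.$$

The cone $\Gamma$ is convex. Compare $u$ with $\|\nabla u_0\|_\infty\,l+\delta$, where $l$ is the distance to a supporting hyperplane, and let $\delta\to0$. This gives

$$u\le C\operatorname{dist}(x,\partial\Gamma)\le C|x|\,\omega .$$

So $u$ is bounded, hence continuous in the interior [GJ, Appendix B], and it vanishes continuously on $\partial\Gamma$. Also $u\le\psi$ near the vertex.

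Now compare $u$ with $w$ in $\Gamma\cap B_R$ with a small ball about the vertex removed. Letting $\delta\to0$ gives

$$u\le e^t\psi.\tag{21}$$

Testing the equation with $u_0$ and using the energy bound, we get

$$\Big|\int\big(u^q(\cdot,t)-u_0^q\big)u_0\Big|\le Ct^{1/p},$$

with $C$ independent of $\eta$. Hence there are $t_0\in(0,\frac12)$ and $c_1>0$, independent of $\eta$, such that

$$\max_{\operatorname{supp}u_0}u(\cdot,t_0)\ge c_1.\tag{22}$$

**Rescaling.** Let $r=R/(16+8L)$, so that $D_{4r}\subset\Gamma\cap B_{R/2}$. By (22) and Lemma 2.2, $a=u(A_r,t_0)$ is positive. By (21),

$$a\le Cr^{-\beta-\eta},\qquad a^kr^p\le CR^{-\sigma}\le C\eta .$$

Given $K$, take $\eta$ so small that $Ka^kr^p<t_0$, $Ka<c_1$ and $\operatorname{supp}u_0\subset D_{r/K}$. Then $a^{-1}u(rx,\ t_0+a^kr^pt)$ has all the required properties. ∎

## 7. Proofs of the corollaries

**Corollary 4.** The first part follows by applying (2) and (3) to $u$ and $v$.

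Let $q<q_L$, scale to $r=M=1$, and put $a=u(A_1,t)$. If $Ka^k\le1$, apply Theorem 2 at time $t$. Otherwise $a\ge K^{-1/k}$, and we apply (2). In both cases,

$$u(\cdot,t)\approx ah\ \text{ in }D_1,\qquad u\le Ca\ \text{ in }D_1\times\{|s-t|\le a^k/K\}.$$

Now (3), with $M=Ca$ and a small fixed radius, bounds the Hölder seminorm of $u(\cdot,t)/(ah)$ in $D_{1/C}$. The same statements hold for $v$, and the corollary follows. ∎

**Corollary 5.** In a $C^{1,\vartheta}$ domain, $h$ is $C^{1,\gamma}$ up to the boundary [Li1], and its inner normal derivative there is positive [MS]. By (3), $f=u/h$ extends to a $C^\gamma$ function up to the boundary.

Fix $|\xi'|\le\frac12$ and $|t|<1$. For small $s$ let $\mathcal B=B_{cs}(A_s(\xi))$. Then

$$|u(x,t)-f(\xi,t)\nabla h(\xi)\cdot(x-\xi)|\le Cs^{1+\gamma}\qquad(x\in\mathcal B).$$

By Lemma 3.2, $u\le Cs$ on the doubled ball at all times in $(-2,2)$. So (4), rescaled with amplitude $Cs$, gives $[\nabla u(\cdot,t)]_{C^\gamma(\mathcal B)}\le Cs^{-\gamma}$. Difference quotients with step $cs^{1+\gamma/2}$ now yield

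$$|\nabla u(A_s(\xi),t)-f(\xi,t)\nabla h(\xi)|\le Cs^{\gamma^2/2}.$$

Thus $\nabla u$ extends continuously to the boundary, with Hölder continuous boundary values $f\nabla h$, and it satisfies (11) with a smaller exponent. By (4) it also satisfies (12). The argument following (12) shows that $\nabla u$ is Hölder continuous.

Finally, (2) gives $\partial_Nu(\xi,t)=f(\xi,t)\,\partial_Nh(\xi)\ge c\,u(A_1,t)$. ∎

## References

- [AGS] B. Avelin, U. Gianazza, S. Salsa, *Boundary estimates for certain degenerate and singular parabolic equations*, J. Eur. Math. Soc. 18 (2016), 381–424.
- [AS] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Ration. Mech. Anal. 25 (1967), 81–122.
- [BDGLS] V. Bögelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, *Hölder continuity of the gradient of solutions to doubly non-linear parabolic equations*, arXiv:2305.08539.
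- [BDMS] V. Bögelein, F. Duzaar, P. Marcellini, C. Scheven, *Doubly nonlinear equations of porous medium type*, Arch. Ration. Mech. Anal. 229 (2018), 503–545.
- [BF] H. Brezis, A. Friedman, *Nonlinear parabolic equations involving measures as initial conditions*, J. Math. Pures Appl. 62 (1983), 73–97.
- [BJV] M.-F. Bidaut-Véron, M. Jazar, L. Véron, *Separable solutions of some quasilinear equations with source reaction*, arXiv:0708.0757.
- [BS] V. Bögelein, M. Strunk, *A comparison principle for doubly nonlinear parabolic partial differential equations*, Ann. Mat. Pura Appl., doi:10.1007/s10231-023-01381-4.
- [CFMS] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981), 621–640.
- [DKV] E. DiBenedetto, Y. Kwong, V. Vespri, *Local space-analyticity of solutions of certain singular parabolic equations*, Indiana Univ. Math. J. 40 (1991), 741–765.
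- [GJ] U. Gianazza, D. Jesus, *Boundary estimates for doubly nonlinear parabolic equations*, arXiv:2406.16096.
- [JX] T. Jin, J. Xiong, *Optimal boundary regularity for fast diffusion equations in bounded domains*, Amer. J. Math. 145 (2023), 151–219.
- [KMN] T. Kuusi, G. Mingione, K. Nyström, *A boundary Harnack inequality for singular equations of p-parabolic type*, Proc. Amer. Math. Soc. 142 (2014), 2705–2719.
- [Li1] G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
- [Li2] G. M. Lieberman, *Boundary and initial regularity for solutions of degenerate parabolic equations*, Nonlinear Anal. 20 (1993), 551–569.
- [LN] J. Lewis, K. Nyström, *Boundary behavior and the Martin boundary problem for p harmonic functions in Lipschitz domains*, Ann. of Math. 172 (2010), 1907–1948. See also Ann. Acad. Sci. Fenn. Math. 33 (2008), 523–548.
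- [MS] H. Mikayelyan, H. Shahgholian, *Hopf's lemma for a class of singular/degenerate PDE's*, Ann. Acad. Sci. Fenn. Math. 40 (2015), 475–484.
- [PV] A. Porretta, L. Véron, *Separable p-harmonic functions in a cone and related quasilinear equations on manifolds*, J. Eur. Math. Soc. 11 (2009), 1285–1305.
- [SV] G. Savaré, V. Vespri, *The asymptotic profile of solutions of a class of doubly nonlinear equations*, Nonlinear Anal. 22 (1994), 1553–1565.
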